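\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
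\newcommand{\one}{\mathbf{1}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Cartan determinant as a product of two signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan determinant conjecture predicts that the Cartan matrix of a finite-dimensional algebra~$A$ of finite global dimension has determinant~$1$.
Over an algebraically closed field of characteristic different from~$2$, we show that a Reidemeister torsion~$\eps(A)$ of the Hochschild complex is always~$\pm1$, and that the Cartan determinant equals~$\eps(A)\eps(A^\op)$.

The sign~$\eps$ is a derived invariant, is constant in families, and is multiplicative in semiorthogonal decompositions.
This proves the conjecture for all algebras that can be joined to their opposite by deformations, derived equivalences, Galois conjugations, and adding or removing exceptional objects.
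We do not settle the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

The Cartan matrix is one of the basic invariants of a finite-dimensional algebra~$A$ over an algebraically closed field~$\Bbbk$.
It is defined by $C_A=(\dim e_iAe_j)$, where $e_1A,\dots,e_nA$ represent the isomorphism classes of indecomposable projective modules.
If $A$ has finite global dimension then $\det C_A=\pm1$ by~\cite{Ei}, and the \emph{Cartan determinant conjecture} says that the sign is positive.

The conjecture is known for algebras of global dimension two~\cite{Za}, positively graded algebras~\cite{Wi}, and quasi-hereditary algebras~\cite{BF}; see~\cite{Fu} for a survey and~\cite{QH} for its behaviour under recollements.
The representation-finite case was proved recently in~\cite{En,CG}.
Versions for dg algebras and for smooth projective varieties were proposed in~\cite{LSZ}.

The main result of this paper is a factorization of the Cartan determinant which holds for every algebra of finite global dimension (see Theorem~\ref{theorem:main} for a more general statement).

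\begin{theorem}
\label{theorem:sign-intro}
Assume $\operatorname{char}\Bbbk\ne2$.
To every finite-dimensional $\Bbbk$-algebra~$A$ of finite global dimension one can attach a sign $\eps(A)\in\{\pm1\}$ such that
\begin{equation}
\label{eq:factorization}
\det C_A=\eps(A)\,\eps(A^\op).
\end{equation}
It has the following properties.
\begin{enumerate}
\item It is invariant under $\Bbbk$-linear derived equivalences and under twisting by automorphisms of~$\Bbbk$, and $\eps(\Bbbk)=1$.
\item It is constant in flat families of algebras of finite global dimension over connected $\Bbbk$-schemes of finite type.
\item If $\Db(A)=\langle\Db(A_1),\Db(A_2)\rangle$ is a semiorthogonal decomposition of dg categories, then $\eps(A)=\eps(A_1)\eps(A_2)$.
\end{enumerate}
\end{theorem}

The sign has an elementary description.
Assume that $A$ is basic, set $R=\bigoplus\Bbbk e_i$, and write $b\mapsto\bar b$ for the projection $A\to R$ along the radical.
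The terms of the minimal bimodule resolution of~$A$ are sums of bimodules $Ae_i\otimes e_jA$, and the components of its differential are given by tensors~$\sum a\otimes b$.
Replacing each summand $Ae_i\otimes e_jA$ by~$e_jAe_i$ gives a finite-dimensional graded vector space~$M$ with two differentials, whose components are
\begin{equation}
\label{eq:differentials}
d(x)=\sum bxa,
\qquad
d'(x)=\sum\bar bxa.
\end{equation}
The first one computes Hochschild homology.
For both, the homology is concentrated in degree~$0$ and has basis $e_1,\dots,e_n$.
Hence there is an isomorphism of complexes $f\colon(M,d')\to(M,d)$ preserving these classes, and we show in Proposition~\ref{proposition:formula} that
\begin{equation}
\label{eq:formula}
\eps(A)=\prod_r\det(f_r)^{(-1)^r}.
\end{equation}
A priori this is an arbitrary nonzero scalar, depending on the structure constants of~$A$.
Its deformation invariance comes from the fact that its square is~$1$.

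The second result is the following case of the conjecture.
We call two algebras of finite global dimension \emph{linked} if they are related by a finite chain of the following operations and their inverses:
a derived equivalence; a twist by an automorphism of~$\Bbbk$; passing to another fibre of a family as in~(2); and passing from $A$ to an algebra~$B$ such that $\Db(B)$ has a semiorthogonal decomposition into $\Db(A)$ and an exceptional object.

\begin{theorem}
\label{theorem:linked-intro}
Assume $\operatorname{char}\Bbbk\ne2$.
If an algebra~$A$ of finite global dimension is linked to~$A^\op$, then $\det C_A=1$.

In particular, consider the variety of algebra structures of finite global dimension on a fixed vector space.
The Cartan determinant conjecture holds on each of its connected components that is preserved by the involution $A\mapsto A^\op$.
\end{theorem}

Note that we require neither a grading nor a heredity chain, and that no algebra in the chain has to be equivalent to its own opposite.

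Our approach is based on comparing two ways to compute the Euler characteristic of Hochschild homology.
The inclusion $R\hookrightarrow A$ induces an isomorphism on Hochschild homology, which gives a path from $[\HH(R)]$ to $[\HH(A)]$ in the $\rK$-theory space of~$\Bbbk$.
It also induces an equivalence of $\rK$-theory spectra, and the Lefschetz formula turns this into a second path.
The loop formed by the two paths is $\eps(A)\in\rK_1(\Bbbk)=\Bbbk^\times$.

The opposite algebra now plays two different roles.
It is the monoidal dual of~$A$, and it is the image of~$A$ under a covariant involution on dg categories.
These roles lead to the two identities
\begin{equation*}
\eps(A^\op)=\det C_A\cdot\eps(A)
\qquad\text{and}\qquad
\eps(A^\op)=\det C_A\cdot\eps(A)^{-1},
\end{equation*}
which together give $\eps(A)^2=1$ and~\eqref{eq:factorization}.

The formalism of traces that we use is taken from~\cite{TV,HSS,Po}.
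Defining a torsion by comparing two paths in a $\rK$-theory space is a familiar idea in topology, see~\cite{DWW}.
The duality behind the second identity is a form of Shklyarov's Riemann--Roch theorem~\cite{Sh}.
For positively graded algebras, a different relation between cyclic homology and the Cartan determinant was found by Igusa~\cite{Ig}.

These results fall short of the full conjecture.
By~\eqref{eq:factorization} it would follow, in characteristic different from~$2$, from the next statement, which we have not been able to prove.

\begin{conjecture}
\label{conjecture:sign}
For every algebra~$A$ of finite global dimension we have $\eps(A)=1$.
\end{conjecture}

It would even be enough to know this for enveloping algebras, see Remark~\ref{remark:enveloping}.

The paper is organized as follows.
In~\S\ref{section:traces} we collect the facts about traces and $\rK$-theory that we need.
In~\S\ref{section:sign} we define the sign for a class of dg categories and establish its properties.
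In~\S\ref{section:algebras} we return to algebras, prove Theorems~\ref{theorem:sign-intro} and~\ref{theorem:linked-intro}, and verify~\eqref{eq:formula}.

\medskip

\textbf{Conventions.}
In~\S\S\ref{section:traces}--\ref{section:sign} we work over a commutative local ring~$\Lambda$, so that $\rK_0(\Lambda)=\bZ$ and $\rK_1(\Lambda)=\Lambda^\times$.
A \emph{category} means a smooth and proper, idempotent complete, pretriangulated $\Lambda$-linear dg category, and functors are given by bimodules.
We write $\one=\Perf(\Lambda)$, and $\one^n$ for the product of $n$ copies of it.
The dual of a perfect complex~$V$ is denoted by~$V^*$.
We use connective $\rK$-theory and right modules.

\section{Traces and $\rK$-theory}
\label{section:traces}

We start with a reminder on traces.
Then we describe how Hochschild homology and $\rK$-theory behave under passing to the opposite category.

\subsection{Traces}

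Let $X$ be a dualizable object of a symmetric monoidal $\infty$-category.
An endomorphism~$g$ of~$X$ has a trace~$\tr(g)$, which is a point in the space of endomorphisms of the unit.
We set $\dim X=\tr(\id_X)$.
We use the following standard properties, see~\cite{TV} and~\cite[\S2]{HSS}.

\begin{enumerate}
\item[(T1)]
For $g\colon X\to Y$ and $p\colon Y\to X$ there is a canonical equivalence $\tr(pg)\simeq\tr(gp)$, called cyclicity.
\item[(T2)]
An equivalence $g\colon X\to Y$ gives a path $\dim(g)$ from $\dim X$ to $\dim Y$.
Its homotopy class depends only on that of~$g$ and is compatible with composition.
If $p$ is an inverse of~$g$, with homotopies $\id\simeq pg$ and $gp\simeq\id$ satisfying one (hence both) of the triangle identities, then $\dim(g)$ is the composition
\begin{equation*}
\tr(\id_X)\simeq\tr(pg)\simeq\tr(gp)\simeq\tr(\id_Y).
\end{equation*}
\item[(T3)]
If $g^\vee$ denotes the transpose of~$g$, there is a canonical equivalence $\tr(g^\vee)\simeq\tr(g)$ for endomorphisms, compatible with cyclicity.
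In particular $\dim X^\vee\simeq\dim X$, and for an equivalence $g\colon X\to Y$ this identifies $\dim(g^\vee)$ with~$\dim(g)^{-1}$.
\end{enumerate}
All these constructions use only evaluation and coevaluation maps, so they are preserved by symmetric monoidal functors.

\subsection{Hochschild homology}

Categories form a symmetric monoidal $\infty$-category with unit~$\one$.
Every category~$\cA$ is dualizable, with dual~$\cA^\op$ and evaluation $(x,y)\mapsto\Hom(x,y)$.
We have $\Fun(\cA,\cB)\simeq\cA^\op\otimes\cB$, and every functor has both adjoints.
The trace is an exact functor
\begin{equation*}
\tr\colon\Fun(\cA,\cA)\to\Perf(\Lambda),
\end{equation*}
and $\dim\cA$ is the Hochschild complex~$\HH(\cA)$.

Let $G\colon\cA\to\cB$ be a functor with right adjoint~$H$, unit~$u$, and counit~$v$.
The induced map on Hochschild homology is the composition
\begin{equation}
\label{eq:hh}
\HH(G)\colon\tr(\id_\cA)\xrightarrow{\ \tr(u)\ }\tr(HG)\simeq\tr(GH)\xrightarrow{\ \tr(v)\ }\tr(\id_\cB),
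\end{equation}
see~\cite{Po,HSS}.
It is compatible with composition.
By additivity~\cite{Ke,Ta}, as a morphism in the derived category of~$\Lambda$ it depends only on the class $[G]\in\rK_0(\Fun(\cA,\cB))$.
An endofunctor of~$\one^n$ is a matrix of perfect complexes.
Its class is the integer matrix of their ranks, and it acts on $\HH(\one^n)=\Lambda^n$ by this matrix.

The functor~$G$ gives two functors between the opposite categories, namely its transpose and its opposite:
\begin{equation*}
G^\vee\colon\cB^\op\to\cA^\op,
\qquad
G^\op\colon\cA^\op\to\cB^\op.
\end{equation*}
The adjunction $\Hom(Gx,y)\simeq\Hom(x,Hy)$ says precisely that
\begin{equation}
\label{eq:op-transpose}
G^\op\simeq H^\vee.
\end{equation}
Accordingly, there are two descriptions of $\HH(\cA^\op)$.
The first is the isomorphism
\begin{equation}
\label{eq:first}
\HH(\cA^\op)\simeq\HH(\cA)
\end{equation}
given by~(T3).
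For the second, note that $\cA\mapsto\cA^\op$, $G\mapsto G^\op$ is a symmetric monoidal autoequivalence of the $\infty$-category of categories.
Here $\one^\op$ is identified with~$\one$ by dualization, so on endomorphisms of~$\one$ this autoequivalence acts by $V\mapsto V^*$.
Since it preserves traces, we obtain $\tr(F^\op)\simeq\tr(F)^*$ for every endofunctor~$F$, and in particular
\begin{equation}
\label{eq:second}
\HH(\cA^\op)\simeq\HH(\cA)^*.
\end{equation}

\begin{lemma}
\label{lemma:hh-op}
Let $G\colon\cA\to\cB$ be a functor with right adjoint~$H$.

$(1)$ The isomorphisms~\eqref{eq:first} identify $\HH(G^\op)$ with~$\HH(G)$.

$(2)$ The isomorphisms~\eqref{eq:second} identify $\HH(H^\op)$ with~$\HH(G)^*$.
\end{lemma}

\begin{proof}
(1) Transposition reverses the composition of functors and is covariant on natural transformations.
Therefore $G^\vee$ is right adjoint to~$H^\vee$, with unit $u^\vee\colon\id\to(HG)^\vee$ and counit $v^\vee\colon(GH)^\vee\to\id$.
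The isomorphism $\tr(F^\vee)\simeq\tr(F)$ is natural in~$F$ and compatible with cyclicity.
Hence it identifies the composition~\eqref{eq:hh} for~$H^\vee$ with that for~$G$, and we conclude by~\eqref{eq:op-transpose}.

(2) Passing to the opposite preserves the composition of functors and is contravariant on natural transformations.
Therefore $G^\op$ is right adjoint to~$H^\op$, with unit $v^\op\colon\id\to(GH)^\op$ and counit $u^\op\colon(HG)^\op\to\id$.
The isomorphism $\tr(F^\op)\simeq\tr(F)^*$ is obtained by taking the opposite of the composition of functors that defines~$\tr(F)$, so it is natural in~$F$ and compatible with cyclicity.
Thus~\eqref{eq:hh} for~$H^\op$ becomes
\begin{equation*}
\tr(\id_\cB)^*\xrightarrow{\ \tr(v)^*\ }\tr(GH)^*\simeq\tr(HG)^*\xrightarrow{\ \tr(u)^*\ }\tr(\id_\cA)^*,
\end{equation*}
which is~$\HH(G)^*$.
\end{proof}

\subsection{Categories of unit type}

We work with the categories whose noncommutative motive in the sense of~\cite{Ta} is a sum of copies of the motive of a point.

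\begin{definition}
A functor $G\colon\cA\to\cB$ is a \emph{$\rK$-equivalence} if there is a functor $P\colon\cB\to\cA$ such that $[PG]=[\id_\cA]$ and $[GP]=[\id_\cB]$ in the Grothendieck groups of endofunctors.
A category~$\cA$ is \emph{of unit type} if there is a $\rK$-equivalence $\one^n\to\cA$.
We then write~$\rk\cA=n$.
\end{definition}

Compositions, tensor products, transposes, and opposites of $\rK$-equivalences are $\rK$-equivalences.
By~\eqref{eq:op-transpose} so are their right adjoints.
Hence categories of unit type are closed under tensor products and passing to the opposite.

A $\rK$-equivalence $G\colon\one^n\to\cA$ is given by objects $E_1,\dots,E_n$ whose classes form a basis of~$\rK_0(\cA)$.
If $H$ is its right adjoint, then
\begin{equation}
\label{eq:euler}
[HG]=\big(\chi(E_i,E_j)\big)\in\GL_n(\bZ)
\end{equation}
is the matrix of the Euler form.
Its determinant does not depend on the basis, and we denote it by $c(\cA)\in\{\pm1\}$.

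Recall from~\cite{BGT} that connective $\rK$-theory is a lax symmetric monoidal additive functor from small idempotent complete stable $\infty$-categories to spectra, and that it is initial among such functors.
In particular $\rK(\Lambda)$ is a commutative ring spectrum, and $\rK$ is a lax symmetric monoidal functor from categories to $\rK(\Lambda)$-modules.
On endomorphisms of the unit it is the canonical map sending a perfect complex~$V$ to the point $[V]\in\Omega^\infty\rK(\Lambda)$.

\begin{lemma}
\label{lemma:k-theory}
$(1)$ The restriction of~$\rK$ to categories of unit type is symmetric monoidal.

$(2)$ There is an automorphism~$\iota$ of the commutative ring spectrum~$\rK(\Lambda)$ with the following properties.
It satisfies $\iota[V]\simeq[V^*]$, naturally for isomorphisms of perfect complexes.
The functor $\cA\mapsto\rK(\cA^\op)$ is equivalent, as a lax symmetric monoidal functor, to the composition of~$\rK$ with the extension of scalars along~$\iota$.
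\end{lemma}

\begin{proof}
(1) The pairing $\rK(\Fun(\cA,\cB))\otimes_{\rK(\Lambda)}\rK(\cA)\to\rK(\cB)$ shows that the homotopy class of the module map~$\rK(G)$ depends only on~$[G]$.
So $\rK$ takes $\rK$-equivalences to equivalences.
The natural map $\rK(\cA)\otimes_{\rK(\Lambda)}\rK(\cB)\to\rK(\cA\otimes\cB)$ is an equivalence for $\cA=\one^n$, hence for every~$\cA$ of unit type.

(2) Passing to the opposite is a symmetric monoidal autoequivalence of the $\infty$-category of small idempotent complete stable $\infty$-categories, and it preserves split exact sequences.
Composition with it is therefore an autoequivalence of the $\infty$-category of lax symmetric monoidal additive functors, and so it preserves the initial object.
This gives an equivalence $\rK((-)^\op)\simeq\rK(-)$ of lax symmetric monoidal functors.
It is compatible with the identification of the spaces of objects of a category and of its opposite, because the suspension spectrum of the space of objects is initial among all lax symmetric monoidal functors.

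Now let~$\iota$ be induced by this equivalence and by the symmetric monoidal equivalence $\Perf(\Lambda)^\op\simeq\Perf(\Lambda)$ given by dualization.
The latter is also what defines the $\Lambda$-linear structure on~$\cA^\op$, so the claim follows by passing to modules.
\end{proof}

\section{The sign of a category}
\label{section:sign}

In this section all categories are of unit type.

Let $\Pi$ be the fundamental groupoid of~$\Omega^\infty\rK(\Lambda)$.
Every automorphism group in~$\Pi$ is canonically identified with~$\Lambda^\times$.
For two paths $a,b$ with the same endpoints we write $a/b\in\Lambda^\times$ for the loop~$b^{-1}a$.

An isomorphism of perfect complexes gives a path in~$\Pi$, and the loop given by an automorphism is its graded determinant.
The automorphism~$\iota$ takes the path of an isomorphism~$f$ to the path of~$(f^*)^{-1}$.
In particular,
\begin{equation}
\label{eq:iota}
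\iota(a)/\iota(b)=(a/b)^{-1}.
\end{equation}

\subsection{Definition}

Let $G\colon\cA\to\cB$ be a $\rK$-equivalence.
We attach to it two paths
\begin{equation*}
h(G),\ m(G)\colon[\HH(\cA)]\to[\HH(\cB)].
\end{equation*}
The path $h(G)$ is given by the isomorphism~$\HH(G)$.
To define the second, note that Lemma~\ref{lemma:k-theory}(1) gives a canonical identification $[\HH(\cA)]\simeq\dim\rK(\cA)$, and set $m(G)=\dim(\rK(G))$.
Both paths depend only on~$[G]$ and are compatible with composition.
Thus
\begin{equation*}
\eps(G)=h(G)/m(G)\in\Lambda^\times
\end{equation*}
depends only on~$[G]$ and is multiplicative under composition.

If $G$ is an equivalence, then $\HH(G)=\dim(G)$ by~(T2) and~\eqref{eq:hh}.
Since $\rK$ preserves dimensions, in this case $\eps(G)=1$.

\begin{lemma}
\label{lemma:matrices}
For a $\rK$-equivalence $G\colon\one^n\to\one^n$ we have $h(G)=m(G)=\det[G]$.
\end{lemma}

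\begin{proof}
The equality $h(G)=\det[G]$ is clear, so we have to show that the homomorphism $\eps\colon\GL_n(\bZ)\to\Lambda^\times$ is trivial.
Signed permutation matrices are classes of autoequivalences of~$\one^n$, so they lie in its kernel.
The matrix
\begin{equation*}
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
=
\begin{pmatrix}1&1\\0&-1\end{pmatrix}
\end{equation*}
interchanges the vectors $(0,1)$ and $(1,-1)$, which form a basis of~$\bZ^2$.
It is thus conjugate to a transposition.
It follows that the kernel contains all elementary matrices as well, and so it is the whole group.
\end{proof}

The classes of any two $\rK$-equivalences $\one^n\to\cA$ differ by an element of~$\GL_n(\bZ)$.
Hence the following makes sense.

\begin{definition}
The \emph{sign} of~$\cA$ is $\eps(\cA)=\eps(G)$, where $G\colon\one^n\to\cA$ is any $\rK$-equivalence.
\end{definition}

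By construction $\eps(\one)=1$, and equivalent categories have the same sign.
For any $\rK$-equivalence $G\colon\cA\to\cB$ we have
\begin{equation}
\label{eq:ratio}
\eps(\cB)=\eps(G)\,\eps(\cA).
\end{equation}
Moreover, let $\phi\colon\Lambda\to\Lambda'$ be any ring homomorphism to another local ring.
Base change along~$\phi$ is symmetric monoidal, and for categories of unit type it commutes with both $\HH$ and~$\rK$.
Therefore
\begin{equation}
\label{eq:base-change}
\eps(\cA\otimes_\Lambda\Lambda')=\phi(\eps(\cA)).
\end{equation}

\subsection{The opposite category}

The main result of this section justifies the word ``sign''.

\begin{theorem}
\label{theorem:main}
For every category~$\cA$ of unit type the following equalities hold in~$\Lambda^\times$:
\begin{equation*}
\eps(\cA)^2=1,
\qquad
\eps(\cA)\,\eps(\cA^\op)=c(\cA).
\end{equation*}
\end{theorem}

\begin{proof}
Choose a $\rK$-equivalence $G\colon\one^n\to\cA$, let $H$ be its right adjoint, and write $c=c(\cA)$.
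Identifying $(\one^n)^\op$ with~$\one^n$, we have $\eps(\cA)=\eps(G)$ and $\eps(\cA^\op)=\eps(G^\op)$.

First, we use the identifications~\eqref{eq:first}.
By Lemma~\ref{lemma:hh-op}(1) we have $h(G^\op)=h(G)$.
Since $\rK$ is symmetric monoidal, it takes~$G^\vee$ to the transpose of~$\rK(G)$, and it takes~\eqref{eq:first} to the corresponding identification for $\rK(\Lambda)$-modules.
So (T3) gives $m(G^\vee)=m(G)^{-1}$.
Hence
\begin{equation*}
\frac{\eps(G)}{\eps(G^\op)}=m(G^\op)/m(G)=m(G^\vee G^\op).
\end{equation*}
By~\eqref{eq:op-transpose} we have $G^\vee G^\op\simeq(HG)^\vee$, and the class of this endofunctor of~$\one^n$ is the transpose of the matrix~\eqref{eq:euler}.
By Lemma~\ref{lemma:matrices} we conclude that
\begin{equation}
\label{eq:identity-one}
\eps(\cA)\,\eps(\cA^\op)^{-1}=c.
\end{equation}

Next, we use the identifications~\eqref{eq:second}, which give $\iota[\HH(\cA)]\simeq[\HH(\cA^\op)]$, and similarly for~$\one^n$.
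They are induced by the symmetric monoidal functor of passing to the opposite, so Lemma~\ref{lemma:k-theory}(2) implies
\begin{equation*}
\iota(m(G))=m(G^\op).
\end{equation*}
On the other hand, $\iota(h(G))$ is the path of~$(\HH(G)^*)^{-1}$.
By Lemma~\ref{lemma:hh-op}(2) this means that
\begin{equation*}
\iota(h(G))=h(H^\op)^{-1}.
\end{equation*}
Using~\eqref{eq:iota} we obtain $\eps(G)^{-1}=h(H^\op)^{-1}/m(G^\op)$.
Dividing $\eps(G^\op)=h(G^\op)/m(G^\op)$ by this equality gives
\begin{equation*}
\eps(G)\,\eps(G^\op)=h(G^\op)/h(H^\op)^{-1}=h((HG)^\op).
\end{equation*}
The entries of $(HG)^\op$ are the duals of the entries of~$HG$, so its class is the matrix~\eqref{eq:euler}.
Therefore
\begin{equation}
\label{eq:identity-two}
\eps(\cA)\,\eps(\cA^\op)=c.
\end{equation}
Finally, the product of~\eqref{eq:identity-one} and~\eqref{eq:identity-two} is $\eps(\cA)^2=c^2=1$.
\end{proof}

\subsection{Semiorthogonal decompositions}

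To compute signs we need a more explicit description of the path~$m(G)$.
Recall that an exact triangle $F'\to F\to F''$ gives a path from $[F'\oplus F'']$ to~$[F]$ in the $\rK$-theory space.
This path is natural for exact functors and for isomorphisms of triangles, and it is constant for the split triangle.

\begin{lemma}
\label{lemma:retraction}
Let $G\colon\cA\to\cB$ and $P\colon\cB\to\cA$ be functors with an isomorphism $PG\simeq\id_\cA$.
Let $\gamma$ be a path from $[GP]$ to $[\id_\cB]$ in $\Omega^\infty\rK(\Fun(\cB,\cB))$.
Assume that $P\gamma$ is homotopic to the path given by $PGP\simeq P$.
Then $m(G)$ is the composition
\begin{equation*}
[\HH(\cA)]\simeq[\tr(PG)]\simeq[\tr(GP)]\xrightarrow{\ \tr(\gamma)\ }[\HH(\cB)].
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:k-theory}(1) we have $\rK(\Fun(\cB,\cB))\simeq\End(\rK(\cB))$.
Under this equivalence the trace of module endomorphisms is the map induced by the exact functor~$\tr$, as both are given by the evaluation $\cB^\op\otimes\cB\to\one$.
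The assumption on~$\gamma$ is a triangle identity for the inverse equivalences $\rK(G)$ and~$\rK(P)$, so the lemma follows from~(T2).
\end{proof}

\begin{proposition}
\label{proposition:sod}
If $\cA=\langle\cA_1,\cA_2\rangle$, then $\eps(\cA)=\eps(\cA_1)\eps(\cA_2)$.
\end{proposition}

\begin{proof}
For the product $\cA_1\times\cA_2$ this holds because both $h$ and $m$ are compatible with direct sums.
So by~\eqref{eq:ratio} it is enough to show that the functor $G\colon\cA_1\times\cA_2\to\cA$ given by the embeddings $i_1,i_2$ is a $\rK$-equivalence with~$\eps(G)=1$.

Let $p_1$ be the left adjoint of~$i_1$, let $p_2$ be the right adjoint of~$i_2$, and set $P=(p_1,p_2)$.
Then $PG\simeq\id$ and $GP\simeq i_1p_1\oplus i_2p_2$.
The triangle
\begin{equation}
\label{eq:triangle}
i_2p_2\to\id_\cA\to i_1p_1
\end{equation}
gives a path $\gamma$ from $[GP]$ to~$[\id_\cA]$, so $G$ is a $\rK$-equivalence.
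After composing with~$p_1$ the first term of~\eqref{eq:triangle} vanishes, and after composing with~$p_2$ the last term does.
The remaining arrows are the adjunction isomorphisms.
Hence $\gamma$ satisfies the assumption of Lemma~\ref{lemma:retraction}.

Thus $m(G)$ is the path of the triangle obtained by applying~$\tr$ to~\eqref{eq:triangle}.
By~\eqref{eq:hh} this triangle is
\begin{equation*}
\HH(\cA_2)\xrightarrow{\ \HH(i_2)\ }\HH(\cA)\xrightarrow{\ \HH(p_1)\ }\HH(\cA_1).
\end{equation*}
It is a short exact sequence of free $\Lambda$-modules, and it is split by~$\HH(i_1)$.
So its path is that of the isomorphism $(\HH(i_1),\HH(i_2))=\HH(G)$, which means that $m(G)=h(G)$.
\end{proof}

\section{Finite-dimensional algebras}
\label{section:algebras}

From now on $\Bbbk$ is an algebraically closed field of characteristic different from~$2$.

\subsection{Families of algebras}

We first check that the results of~\S\ref{section:sign} apply.

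\begin{lemma}
\label{lemma:unit-type}
Let $\Lambda$ be $\Bbbk$ or~$\Bbbk[[t]]$.
Let $A$ be a $\Lambda$-algebra which is free of finite rank as a module, and such that $A_0=A\otimes_\Lambda\Bbbk$ has finite global dimension.
Then $\Perf(A)$ is smooth, proper, and of unit type, and $c(\Perf(A))=\det C_{A_0}$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is complete, the algebras $A$ and $A^\op\otimes_\Lambda A$ are semiperfect, and idempotents lift from their special fibres.
Choose primitive idempotents $e_1,\dots,e_n\in A$ corresponding to the simple $A_0$-modules $S_1,\dots,S_n$.
As $\Bbbk$ is algebraically closed, the indecomposable projective bimodules are $Ae_i\otimes_\Lambda e_jA$.

The minimal bimodule resolution of~$A$ reduces to that of~$A_0$.
The latter is finite, since the multiplicities in its $r$-th term are the dimensions of the spaces $\Ext^r_{A_0}(S_i,S_j)$, see~\cite[\S1.5]{Ha}.
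Hence $\Perf(A)$ is smooth, and it is obviously proper.
Moreover, for some integers~$v_{ij}$ we have
\begin{equation}
\label{eq:diagonal}
[\id]=\sum_{i,j}v_{ij}\,[Ae_i\otimes_\Lambda e_jA].
\end{equation}

Let $G\colon\one^n\to\Perf(A)$ be given by the objects~$e_jA$.
Each bimodule on the right-hand side of~\eqref{eq:diagonal} defines a functor that factors through~$G$.
Taking a direct sum of shifts, we find a functor~$P$ with $[GP]=[\id]$.
Then $[G][PG]=[G]$.
The classes $[e_jA]$ form a basis of~$\rK_0(A)$, so the integer matrix~$[PG]$ is the identity.
Thus $G$ is a $\rK$-equivalence, and the matrix~\eqref{eq:euler} is the transpose of~$C_{A_0}$.
\end{proof}

For $A$ as in the lemma we set $\eps(A)=\eps(\Perf(A))$.

\subsection{Proof of Theorems~\ref{theorem:sign-intro} and~\ref{theorem:linked-intro}}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:sign-intro}}]
We have $\Db(A)=\Perf(A)$ and $\Perf(A)^\op\simeq\Perf(A^\op)$.
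By Lemma~\ref{lemma:unit-type} and Theorem~\ref{theorem:main} we get $\eps(A)=\pm1$, and~\eqref{eq:factorization} holds in~$\Bbbk$.
Since $1\ne-1$ in~$\Bbbk$, it is an equality of integers.

Derived equivalent $\Bbbk$-algebras are related by a two-sided tilting complex~\cite{Ri}, so they have equivalent dg categories of perfect complexes and hence the same sign.
Invariance under automorphisms of~$\Bbbk$ follows from~\eqref{eq:base-change}, because they fix~$\pm1$.
This proves~(1), and~(3) is Proposition~\ref{proposition:sod}.

It remains to prove~(2).
Any two closed points of a connected $\Bbbk$-scheme of finite type are joined by a chain of images of smooth irreducible curves.
So we may assume that the base is such a curve~$S$, with function field~$L$.
Let $A_L$ be the generic fibre of the family.

For a closed point~$s\in S$ let $\Lambda_s\cong\Bbbk[[t]]$ be the completed local ring and let $L_s$ be its fraction field.
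Lemma~\ref{lemma:unit-type} applies to the restriction~$A_{\Lambda_s}$ of the family.
As $\Lambda_s$ is a domain, Theorem~\ref{theorem:main} shows that $\eps(A_{\Lambda_s})=\pm1$.
Hence~\eqref{eq:base-change} gives equalities of signs
\begin{equation*}
\eps(A_s)=\eps(A_{\Lambda_s})=\eps(\Perf(A_L\otimes_L\Omega))
\end{equation*}
for every field~$\Omega$ containing~$L_s$.
Given two closed points $s$ and~$s'$, we can choose~$\Omega$ containing both $L_s$ and~$L_{s'}$ as extensions of~$L$.
Therefore $\eps(A_s)=\eps(A_{s'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:linked-intro}}]
An exceptional object generates a category equivalent to~$\Db(\Bbbk)$, whose sign is~$1$.
So by Theorem~\ref{theorem:sign-intro} each of the four operations in the definition of linkage preserves the sign.
If $A$ is linked to~$A^\op$, it follows that
\begin{equation*}
\det C_A=\eps(A)\,\eps(A^\op)=\eps(A)^2=1.
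\end{equation*}
For the second claim, the tautological family over the connected component links $A$ to~$A^\op$.
\end{proof}

\begin{remark}
\label{remark:enveloping}
Both $h$ and $m$ are compatible with tensor products, and multiplication by $[\HH(\cB)]$ raises a loop to the power~$\rk\cB$.
Hence
\begin{equation*}
\eps(\cA\otimes\cB)=\eps(\cA)^{\rk\cB}\,\eps(\cB)^{\rk\cA}.
\end{equation*}
Replacing $A$ by $A\times\Bbbk$ if necessary, we may assume that $A$ has an odd number of simple modules, and then $\det C_A=\eps(A^\op\otimes A)$.
So Conjecture~\ref{conjecture:sign} for enveloping algebras already implies the Cartan determinant conjecture over~$\Bbbk$.
\end{remark}

\begin{remark}
An idempotent integer matrix has a free image.
Consequently, a category is of unit type as soon as the class of its identity functor factors through some~$\one^N$.
This is the case for admissible subcategories of categories with a full exceptional collection, and hence, by~\cite{Or}, for $\Perf(A)$ where $A$ is a smooth finite-dimensional dg algebra over~$\Bbbk$.
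Thus Theorem~\ref{theorem:main} also gives the factorization~\eqref{eq:factorization} in the dg setting of~\cite[\S1.1]{LSZ}.
\end{remark}

\subsection{The determinantal formula}

Finally, we show that the sign agrees with the torsion described in the Introduction.
We use the notation introduced there.

\begin{proposition}
\label{proposition:formula}
Let $A$ be a basic $\Bbbk$-algebra of finite global dimension.
The homology of each of the differentials~\eqref{eq:differentials} is concentrated in degree~$0$ and has basis $e_1,\dots,e_n$.
Formula~\eqref{eq:formula} holds for every isomorphism $f\colon(M,d')\to(M,d)$ preserving these classes.
\end{proposition}

\begin{proof}
Let $G\colon\Perf(R)\to\Perf(A)$ and $P\colon\Perf(A)\to\Perf(R)$ be the derived extensions of scalars along $R\to A\to R$.
Then $PG\simeq\id$, and $G$ is the $\rK$-equivalence from Lemma~\ref{lemma:unit-type}.
Let $Q$ be the minimal bimodule resolution of~$A$, and set
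\begin{equation*}
Q'=(Q\otimes_AR)\otimes_RA.
\end{equation*}
The complexes $Q$ and $Q'$ represent the functors $\id$ and~$GP$, respectively.
They have the same terms~$Q_r$, and the differential of~$Q'$ is obtained by replacing $\sum a\otimes b$ by $\sum a\otimes\bar b$.

Applying the trace we get $\tr(Q)=(M,d)$ and $\tr(Q')=(M,d')$.
The isomorphisms
\begin{equation*}
\HH(G)\colon\HH(R)\to\tr(Q)
\qquad\text{and}\qquad
\HH(R)\simeq\tr(PG)\simeq\tr(GP)=\tr(Q')
\end{equation*}
both take the basis vector $e_i\in\HH(R)=R$ to the class of~$e_i\in M_0$.
This proves the first claim.
It also shows that, after identifying $\HH(R)$ with $(M,d')$, the path~$h(G)$ is the path of~$f$.

The filtrations of $Q'$ and $Q$ by degree give a path
\begin{equation*}
\gamma\colon[Q']\to\sum_r(-1)^r[Q_r]\to[Q].
\end{equation*}
The complexes $Q'\otimes_AR$ and $Q\otimes_AR$ coincide, including their differentials, so $\gamma$ satisfies the assumption of Lemma~\ref{lemma:retraction}.
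Hence $m(G)$ is the path
\begin{equation*}
[(M,d')]\to\sum_r(-1)^r[M_r]\to[(M,d)]
\end{equation*}
given by the filtrations by degree.
The isomorphism~$f$ preserves these filtrations and acts on their factors by the maps~$f_r$.
By naturality, the loop $h(G)/m(G)$ is therefore $\prod_r\det(f_r)^{(-1)^r}$.
\end{proof}

\end{document}
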